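\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{athm}{Theorem}[section]
\newtheorem{alem}[athm]{Lemma}
\newtheorem{aprop}[athm]{Proposition}
\theoremstyle{definition}
\newtheorem{adefi}[athm]{Definition}
\newtheorem{arem}[athm]{Remark}
\newcommand{\sss}{\par\medskip\refstepcounter{athm}%
  \noindent\textbf{\theathm.}\ }
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}

\title{Compactification of Complex Spaces with Meromorphic Charts}
\author{Claude}
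\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an analytic form of Nagata's compactification theorem: a reduced
Hausdorff complex space glued from finitely many Zariski open subsets of
compact complex spaces, along meromorphic isomorphisms, is itself Zariski
open in a compact complex space. More generally, the same holds for reduced
Hausdorff quotients by flat meromorphic equivalence relations. No
algebraicity or K\"ahler hypothesis is needed. We give applications to
morphisms, to open maps of manifolds and to quotients by group actions.
\end{abstract}

\maketitle

\section{Introduction}

Let us call a complex space \emph{compactified} if it is given as a Zariski
open subset of a compact complex space. By Nagata's theorem \cite{Na}, every
separated complex algebraic variety is of this kind, although its definition
only provides compactifications of the affine charts. Conrad, Lieblich and
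Olsson \cite{CLO} extended the theorem to algebraic spaces, that is, to
quotients by \'etale, or equivalently flat, equivalence relations.

The same problem arises when the charts are not algebraic. Pillay and
Scanlon \cite[\S2]{PS} consider two categories. The objects of the first are
the Zariski open subsets of reduced irreducible compact complex spaces. The
objects of the second are glued from finitely many of these along
meromorphic transition maps. The groups definable in the theory of compact
complex spaces come naturally as objects of the second category, while
Fujiki's structure theory \cite{Fu2} requires a compactification. Passing
from one category to the other, for certain groups, is a main step
in~\cite{PS}. Whether every Hausdorff object of the second category has a
compactification is not decided there.

In this paper we show that it does (Theorem~\ref{thm:charts}). We also prove
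the analogue of the theorem for algebraic spaces, which is our main result.
Let $Y$ be a compactified space and $f\colon Y\to X$ a flat holomorphic
surjection onto a reduced Hausdorff space. Then \emph{$X$ has a
compactification for which $f$ is meromorphic if and only if the equivalence
relation $Y\times_XY$ extends to a closed subspace of $\ov Y\times\ov Y$}
(Theorem~\ref{thm:main}). Flatness cannot be omitted, see~\ref{ss:example}.

For algebraic spaces one first slices the atlas to make it \'etale, and then
uses finite covers by schemes. Slicing is impossible here. For instance, the
fibration of the standard Hopf surface over $\PP^1$ has no multisection. We
proceed instead in two steps. First we prove a Chow lemma: $X$ acquires a
compactification after finitely many blow-ups with smooth meromorphic
centres (Proposition~\ref{prop:chow}). Then we undo the blow-ups one at a
time (Proposition~\ref{prop:down}). The obstructions to extending a
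blow-down over the boundary lie in coherent sheaves and are supported on the
boundary, and they disappear after a suitable modification there.

In \S\ref{sec:appl} we deduce that morphisms factor as open immersions
followed by proper maps. We also obtain a set-theoretic criterion for open
maps of manifolds, and compactifications of quotients by free proper
actions.

Outside the algebraic category, the earlier results known to us are of two
kinds. Grauert's theory of meromorphic equivalence relations \cite{Gr}
produces a compact space which agrees with the quotient generically. Pillay
and Scanlon \cite{PS} compactify the whole space when it is a meromorphic
group, using the group structure. Several of our tools have algebraic
precedents. Flattening by ideals of coefficients goes back to Raynaud and
Gruson \cite{RG}, and Rydh has used it on stacks. Contractions are used for
compactification in \cite{CLO}. The passage from flat to smooth atlases is
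Artin's \cite[\S6]{Ar}. We do not treat non-reduced~$X$.

\section{Preliminaries on compactified spaces}

Complex spaces are Hausdorff and need not be reduced. A holomorphic map is
\emph{smooth} if, locally on the source, it is a projection whose fibre is a
manifold. We use without comment the basic theorems on proper maps:
coherence of direct images, their compatibility with smooth base change, and
relative Serre vanishing, see \cite{BS}.

\begin{adefi}
(a) A \emph{compactification} of $Y$ is a compact complex space $\ov Y$
containing $Y$ as the complement of a closed analytic subset $\partial Y$,
such that no nonzero local section of $\cO_{\ov Y}$ vanishes on $Y$. (The
last condition can always be achieved by dividing by the coherent ideal of
such sections.)

(b) A closed subspace $W$ of a compactified space $Y$, or its ideal, is
\emph{meromorphic} if $W$ is the restriction of a closed subspace of
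$\ov Y$. The smallest such subspace is the \emph{closure} $\ov W$. A
holomorphic map of compactified spaces is \emph{meromorphic} if its graph
is. Two compactifications of $Y$ are \emph{equivalent} if the identity map
between them is meromorphic.
\end{adefi}

\sss\label{ss:basic}
We shall use the following standard facts.

(i) A meromorphic map $p\colon P\to Y$ extends holomorphically to
$\ov p\colon\ov P\to\ov Y$ once $\ov P$ is replaced by the closure of the
graph. If $p$ is proper, then $\ov p^{\,-1}Y=P$. Taking inverse images and
schematic images under such extensions, one sees that the notions in (b)
depend only on equivalence classes, and that meromorphic maps are stable
under composition and fibre products. We change compactifications freely
within their classes.

(ii) The blow-up of $Y$ along a meromorphic ideal is compactified by blowing
up an extension of the ideal. Two extensions give equivalent results, as one
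sees by blowing up their product. A blow-up of $\ov Y$ with centre in
$\partial Y$ is called \emph{admissible}. A composite of admissible blow-ups
is an admissible blow-up. If $W\subset Y$ is meromorphic, an admissible
blow-up of $\ov W$ is the closure of $W$ in the blow-up of $\ov Y$ with the
same centre.

(iii) The meromorphic subspaces define a noetherian \emph{Zariski topology}
on~$Y$. A meromorphic subspace has finitely many connected components, and
they are meromorphic. Meromorphic maps take constructible sets to
constructible sets, and the classical closure of a constructible set is
Zariski closed \cite{Lo}. Since flat maps are open, flat meromorphic maps
are Zariski open.

\sss\label{ss:quoted}
We need three deeper theorems.

\smallskip
\emph{Flattening} (Hironaka \cite{Hi}). Let $P\to S$ be a holomorphic map of
compact complex spaces, with $S$ reduced, which is flat over a dense Zariski
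open set~$U$. (Such a $U$ always exists \cite{Fr}.) Then there is a blow-up
of $S$, with centre disjoint from $U$, over which the strict transform of
$P$ is flat.

\smallskip
\emph{Functorial resolution} (\cite{BM}, \cite[Theorem 1.2.1 and \S5]{Te1},
\cite[\S1.1]{Te2}). A reduced complex space is made smooth by a canonical
sequence of blow-ups with smooth centres lying over its singular locus. A
coherent ideal on a manifold, with nowhere dense zero set, is made
invertible by a canonical sequence of blow-ups with smooth centres lying
over that set. These sequences are finite over relatively compact subsets,
and they commute with smooth maps up to omitting empty blow-ups.

\smallskip
\emph{Blowing down} (Fujiki \cite[Theorem 2]{Fu1}). Let $W$ be an effective
Cartier divisor on a complex space $V$, and let $h\colon W\to W_0$ be proper
and surjective. Suppose that $\cO_W(-W)$ is $h$-ample and that
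$R^1h_*\cO_W(-\mu W)=0$ for all $\mu\ge1$. Then $W_0$ is a closed subspace
of a complex space $V_0$, and $h$ extends to a proper map $g\colon V\to V_0$
inducing $V\setminus W\cong V_0\setminus W_0$. Passing to the spectrum of a
coherent algebra if necessary, we may assume that
\[
\cO_{V_0}=g_*\cO_V\times_{h_*\cO_W}\cO_{W_0}.
\]

\begin{alem}\label{lem:descent}
Let $p\colon P\to Y$ be meromorphic. Suppose that $p$ factors through a
closed analytic subspace $W\subset Y$, that $P\to W$ is surjective, and that
either $P\to W$ is flat or $W$ is reduced. Then $W$ is meromorphic.
\end{alem}

\begin{proof}
Extend $p$ to $\ov p$. A local function on $Y$ pulls back to zero on $\ov P$
if and only if it does so on $P$. By hypothesis this happens if and only if
it lies in the ideal of $W$. Hence the schematic image of $\ov p$
extends~$W$.
\end{proof}

In particular, let $p\colon P\to Y$ be meromorphic and surjective. If $p$ is
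flat, a closed subspace of $Y$ is meromorphic as soon as its inverse image
is. If $p$ is flat or $Y$ is reduced, a holomorphic map $q$ from $Y$ to a
compactified space is meromorphic as soon as $qp$ is. For the latter, apply
the lemma to $(p,qp)$ and the graph of~$q$.

\begin{alem}\label{lem:elim}
Let $p\colon P\to Y$ be meromorphic, and fix $\ov P$ and $\ov Y$. Then $p$
extends to a holomorphic map from an admissible blow-up of $\ov P$
to~$\ov Y$.
\end{alem}

\begin{proof}
Let $\gamma\colon\Gamma\to\ov P$ be the closure of the graph. If $P$ is
reduced, flatten~$\gamma$. The strict transform is proper, flat and
generically an isomorphism, so it is an isomorphism.

In general, apply this to the reduction of $P$, use \ref{ss:basic}(ii), and
blow up the boundary. Now $\gamma$ is finite and $\partial P$ is the support
of a Cartier divisor~$D$. For large $s$ we have
$\cO_{\ov P}\subset\gamma_*\cO_\Gamma\subset\cO_{\ov P}(sD)$. Blow up the
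ideal $(\gamma_*\cO_\Gamma)(-sD)$. Each local section of
$\gamma_*\cO_\Gamma$ multiplies the resulting invertible ideal into itself,
and so is holomorphic on the blow-up. Thus the blow-up factors
through~$\Gamma$.
\end{proof}

\sss\label{ss:poles}
Suppose that $\partial Y$ is locally the zero set of one function $u$. For a
coherent sheaf $\cF$ on $\ov Y$ put $\cF(*)=\cF[1/u]$. By the
Nullstellensatz this exact functor does not depend on $u$, and \emph{a local
section of $\cF(*)$ which vanishes on $Y$ is zero}. If
$\ov p\colon\ov P\to\ov Y$ satisfies $\ov p^{\,-1}\partial Y=\partial P$,
then $R^i\ov p_*$ commutes with $(*)$, because it commutes with filtered
colimits.

\sss\label{ss:example}
A meromorphic equivalence relation does not by itself control the quotient.
Let $Y=(\CC\times\CC^*)\sqcup\CC$, with its algebraic compactification. Map
it to $X=\CC^2$ by $(a,b)\mapsto(ae^{1/b},b)$ and $a\mapsto(a,0)$. This map
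is bijective, and $Y\times_XY$ is the diagonal. If the map were meromorphic
for some compactification of $X$, then $z_1e^{-1/z_2}$ would be a
meromorphic function on $\CC^2$, which is false.

\section{A Chow lemma}

The aim of this section is Proposition~\ref{prop:chow}.

\begin{adefi}
A \emph{presentation} of a reduced complex space $X$ is a smooth surjection
$f\colon Y\to X$ from a compactified space such that $R=Y\times_XY$ is
meromorphic in $Y\times Y$. A closed subspace of $X$ is then called
meromorphic if its inverse image in $Y$ is. A compactification of $X$ is
\emph{compatible} if it makes $f$ meromorphic.
\end{adefi}

By Lemma~\ref{lem:descent}, a compatible compactification defines the same
meromorphic subspaces as the presentation.

\sss\label{ss:pres}
Fix a presentation, with projections $p_1,p_2\colon R\to Y$. All fibre
powers of $Y$ over $X$ are meromorphic, being intersections of inverse
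images of~$R$. The meromorphic subspaces define a noetherian Zariski
topology on $X$. The map $f$ is Zariski open, since
$f^{-1}f(U)=p_1(p_2^{-1}U)$.

A closed subspace $W\subset Y$ with $p_1^{-1}W=p_2^{-1}W$ descends to $X$,
by means of local sections of $f$. It follows that a meromorphic subspace of
a Zariski open subset of $X$ has a meromorphic closure in $X$. Indeed, the
closure of its inverse image in $Y$ descends, because closures commute with
smooth base change.

Zariski open subsets and reduced meromorphic subspaces of $X$ inherit
presentations. So does the blow-up $X'$ of a meromorphic subspace. Indeed,
$Y'=Y\times_XX'$ and $R'=R\times_XX'$ are blow-ups of $Y$ and $R$ along
meromorphic subspaces. Both projections $R'\to Y'$ are meromorphic by
\ref{ss:basic}(ii), so $R'$ is meromorphic in $Y'\times Y'$ by
Lemma~\ref{lem:descent}.

A \emph{tower} over $X$ will mean a finite sequence of blow-ups with smooth,
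nowhere dense, meromorphic centres.

\begin{alem}\label{lem:res}
Let $X$ have a presentation. Then there is a tower over $X$ ending in a
manifold. If $X$ is a manifold, every meromorphic ideal with nowhere dense
zero set becomes invertible on some tower.
\end{alem}

\begin{proof}
Apply functorial resolution to $\ov Y$. For the second assertion take
$\ov Y$ smooth, and apply it to an extension of the inverse image of the
ideal. We get a finite sequence. Restrict it to $Y$ and omit the empty
blow-ups. Since $p_1$ and $p_2$ are smooth and surjective, both pull this
sequence back to the canonical sequence of $R$. Hence its centres, which are
meromorphic, descend one after another.
\end{proof}

\begin{aprop}\label{prop:generic}
Let $f\colon Y\to X$ be a presentation of a connected manifold. There are a
compactified connected manifold $Q$ and a proper holomorphic map
$g\colon Q\to X$ such that $g$ is an isomorphism over a dense Zariski open
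set $X^0$, and $Q\times_XY$ is meromorphic in $Q\times Y$.
\end{aprop}

\begin{proof}
By generic flatness, generic reducedness and a dimension count, there is a
dense Zariski open $U\subset Y$ over which $p_1\colon\ov R\to\ov Y$ is flat,
with fibre over $y\in U$ equal to the reduced closure of $f^{-1}f(y)$.
Flattening gives a modification $\wt Y\to\ov Y$ and a holomorphic map from
$\wt Y$ to the Douady space of $\ov Y$ \cite{Do}. On $U$ this map has the
same fibres as~$f$.

The images in $X$ of the finitely many components of $U$ are dense and
Zariski open. Shrinking $U$, we may assume that they coincide. Then all
irreducible components of $\wt Y$ map onto the same compact irreducible
subspace of the Douady space. Flatten the map onto this subspace, and then
resolve the base. We obtain a compact connected manifold $\ov Q$, a
modification $\rho\colon\widehat Y\to\ov Y$ and a flat map
$q\colon\widehat Y\to\ov Q$. After shrinking $U$ again, $\rho$ is an
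isomorphism over $U$, and $q|_U$ is a submersion with the same fibres
as~$f|_U$.

Put $Y_1=\rho^{-1}Y$ and $Q=q(Y_1)$. Then $Q$ is Zariski open in $\ov Q$.
Both projections of $Y_1\times_QY_1$ are open, so $U\times_QU$ is dense in
it. As $X$ is Hausdorff, $f\rho$ is constant on the fibres of $Y_1\to Q$. It
therefore induces a continuous map $g\colon Q\to X$. This map is holomorphic
on $q(U)$, hence everywhere by Riemann's extension theorem. It maps $q(U)$
bijectively, hence biholomorphically, onto $X^0=f(U)$. The set $q(U)$ is
dense in $g^{-1}X^0$, and it is closed there, being the image of a section.
So $g^{-1}X^0=q(U)$.

Let $C\subset X$ be a compact neighbourhood of a point, contained in the
domain of a local section $\sigma$ of $f$. The compact set
$q(\rho^{-1}\sigma(C))\subset Q$ maps onto~$C$. It therefore contains
$g^{-1}(C\cap X^0)$ and, by density, the inverse image of the interior
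of~$C$. Thus $g$ is proper.

Finally, $Q\times_XY$ is smooth over $Q$, so it is reduced and its part over
$X^0$ is dense. The map $(q,\rho)\colon Y_1\to Q\times_XY$ is proper with
dense image, hence surjective. Lemma~\ref{lem:descent} completes the proof.
\end{proof}

\begin{aprop}\label{prop:chow}
Let $X$ have a presentation. Then there is a tower $X'\to X$ such that $X'$
has a compatible compactification.
\end{aprop}

\begin{proof}
By Lemma~\ref{lem:res} we may assume that $X$ is a manifold, and then that
it is connected. Take $g\colon Q\to X$ from
Proposition~\ref{prop:generic}. We shall find a tower $X'\to X$ which lifts
to $Q$. Local lifts are unique, since the inverse image of $X^0$ is dense
in~$X'$.

Suppose that a tower $X'\to X$ lifts to $Q$ over $X\setminus T$, where $T$
is Zariski closed, nowhere dense and nonempty. To begin with, $X'=X$ and
$T=X\setminus X^0$. By noetherian induction it suffices to prolong the tower
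so that $T$ can be made smaller.

\step{Step 1: a generic part of $T$.}
The smooth meromorphic map $p_1\colon p_1^{-1}f^{-1}T\to f^{-1}T$ is a
locally trivial topological fibration over a dense Zariski open set. To see
this, restrict to the smooth locus of the base, compactify the source with a
simple normal crossings boundary, and apply generic smoothness and
Ehresmann's theorem to the strata. Let $T^0$ be the image of this open set
in~$T$. It is dense and Zariski open in $T$. Using local sections we see
that $f$ is a locally trivial fibration over $T^0$. Let $N$ bound the number
of connected components of its fibres there.

Let $X''\subset X'$ be the inverse image of $X\setminus(T\setminus T^0)$,
and let $S\subset X''$ be the inverse image of $T^0$. Write
$f\colon Y''\to X''$ for the induced presentation. The given lift defines a
map $Y''\setminus f^{-1}S\to Q$. This map is meromorphic, because its graph
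is the closure of its part over $X^0$, which is constructible. By
Lemma~\ref{lem:elim} there is a meromorphic ideal $K$ on $Y''$, with zero
set in $f^{-1}S$, whose blow-up maps to $\ov Q$. As $g$ is proper, its graph
is closed in $\ov Q\times X$. Hence the blow-up of $K$ maps to $Q$,
over~$X$.

\step{Step 2: the ideal of coefficients.}
Let $K^\infty$ be the smallest ideal containing $K$ and stable under the
vector fields tangent to the fibres of $f$. This ideal is meromorphic.
Indeed, these vector fields extend to a coherent sheaf of derivations on
$\ov{Y''}$, namely those which annihilate the image, in the conormal sheaf
$\Omega^1$ of the diagonal, of the ideal of the closure of
$Y''\times_{X''}Y''$. Applying these derivations repeatedly to an extension
of $K$ gives an increasing chain of coherent ideals on a compact space, and
such a chain is stationary.

Let $y\in Y''$ lie over $x$, and write $(Y'',y)=(X'',x)\times(\CC^r,0)$. Let
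$\fc_y\subset\cO_{X'',x}$ be generated by the Taylor coefficients of the
elements of $K_y$ in the variables $w$ of $\CC^r$. Then
\[
K^\infty_y=\fc_y\cO_{Y'',y}.
\]
Both inclusions follow from Krull's intersection theorem, using for
``$\supset$'' the identity
$\varphi|_{w=0}=\sum_\alpha(-w)^\alpha\partial_w^\alpha\varphi/\alpha!$. By
coherence the equality persists near~$y$. So $\fc_y$ depends only on the
connected component of $y$ in $f^{-1}(x)$.

Define an ideal $\fc$ on $X''$ by $\fc_x=\sum_{f(y)=x}\fc_y$. It is the unit
ideal outside~$S$. Near $x\in S$, choose local sections
$\sigma_1,\dots,\sigma_N$ of $f$ which together meet all components of
$f^{-1}(x)$. By Step~1 they meet all components of the fibres over nearby
points of $S$. Thus near $x$ the ideal $\fc$ is the sum of the inverse
images of $K^\infty$ under the $\sigma_i$, and so it is coherent.

It is also meromorphic. On the space of tuples $(y_0,\dots,y_N)$ in a common
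fibre of $f$, add up the inverse images of $K^\infty$ under the last $N$
projections. This defines a meromorphic subspace lying over $S$. Let $W$ be
the part of it where $y_1,\dots,y_N$ meet all components of the fibre. By
Step~1 this part is open and closed, hence meromorphic. It is an open
subspace of the inverse image of $V(\fc)$, and the projection to $y_0$ maps
it flatly onto $f^{-1}V(\fc)$. So Lemma~\ref{lem:descent} applies.

\step{Step 3: prolonging the tower.}
Extend $\fc$ to $X'$ by taking the closure (\ref{ss:pres}), and make it
invertible on a tower $\wt X\to X'$ (Lemma~\ref{lem:res}). Let
$\wt x\in\wt X$ lie over $x\in X''$. Since $\cO_{\wt X,\wt x}$ is local,
there is a $y$ over $x$ with
$\fc_y\cO_{\wt X,\wt x}=\fc\,\cO_{\wt X,\wt x}=(\gamma)$, say. The inverse
image of $K$ on $(\wt X,\wt x)\times(\CC^r,0)$ is then $\gamma K'$, where
some element of $K'$ has a unit among its Taylor coefficients. That element
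is nonzero at $(\wt x,w)$ for suitable $w$ near $0$. The constant section
with value $w$ maps a neighbourhood of $\wt x$ to $Y''$ and pulls $K$ back
to the invertible ideal $(\gamma)$. It therefore lifts to the blow-up of
$K$, and so to $Q$. Thus $T$ can be replaced by $T\setminus T^0$.

\step{Step 4: conclusion.}
We now have a tower $X_r\to\dots\to X_0=X$ which lifts to~$Q$. Let
$Z_i\subset X_i$ be its centres and $Y_i\to X_i$ the presentations. Put
$Q_0=Q$, and let $Q_{i+1}$ be the blow-up of $Q_i$ along the inverse image
of $Z_i$. Each $Q_i$ is a modification of~$X_i$.

Inductively, $Q_i$ is compactified and $P_i=Q_i\times_{X_i}Y_i$ is
meromorphic in $Q_i\times Y_i$. Indeed, $P_i\to Q_i$ is then flat,
surjective and meromorphic, so the inverse image of $Z_i$ in $Q_i$ is
meromorphic. The space $P_{i+1}$ is the corresponding blow-up of $P_i$, and
we conclude as in~\ref{ss:pres}.

The map $X_r\to Q$ lifts successively to each $Q_i$. Hence the modification
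$Q_r\to X_r$ has a section and is an isomorphism. Since $P_r$ is then the
graph of $Y_r\to X_r$, the compactification of $Q_r$ is compatible.
\end{proof}

\section{A global compactification}

We now descend compactifications through a tower. The main theorem is stated
at the end of the section.

\sss\label{ss:twist}
Let $A$ be an effective Cartier divisor on a complex space $V$, and let $D$
be an effective Cartier divisor on $A$. Locally $A=V(e)$ and $D=V(e,d)$ for
a regular sequence $e,d$. The blow-up of $V$ along $D$ has a chart
$\{e=de'\}\subset V\times\CC$, in which the strict transform $A'$ of $A$ is
$V(e')$. So $A'$ is a Cartier divisor mapping isomorphically to $A$, the
exceptional divisor cuts out $D$ on it, and
\[
\cO_{A'}(-A')\cong\cO_A(-A)\otimes\cO_A(D).
\]
We call this operation \emph{twisting $A$ by $D$}.

\begin{aprop}\label{prop:down}
Let $f\colon Y\to X$ be a presentation. Let $g\colon X'\to X$ be the blow-up
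of a smooth, nowhere dense, meromorphic subspace $Z$. If $X'$ and $Z$ have
compatible compactifications, then so does~$X$.
\end{aprop}

\begin{proof}
Let $I$ be the ideal of $Z$ and $E$ the exceptional divisor, with ideal
$J=I\cO_{X'}$. Put $E_k=kE$. The surjection $h\colon E\to Z$ is meromorphic
by Lemma~\ref{lem:descent}, applied to $E\times_XY\to E$. There is an $n_0$
such that
\begin{equation}\label{eq:serre}
g_*J^k=I^k\qquad(k\ge n_0).
\end{equation}
Indeed, the corresponding statement holds for the blow-up of a coherent
ideal on the compact space $\ov Y$, and \eqref{eq:serre} follows by smooth
base change. Choose $\ov Z$ smooth, with $\partial Z$ a divisor.

\step{Step 1: positivity at the boundary.}
We claim that $X'$ has a compactification $V$ in the given class with the
following properties.
\begin{itemize}
\item The boundary of $V$ is the support of a Cartier divisor.
\item The closure $\ov E$ is a Cartier divisor, and $h$ extends to
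$\ov h\colon\ov E\to\ov Z$.
\item With $L=\cO_{\ov E}(-\ov E)$, the bundle $L^m(D)$ is $\ov h$-ample for
some $m\ge1$ and some effective Cartier divisor $D$ on $\ov E$ supported in
$\partial E$.
\end{itemize}

Start with any $V$ and blow up the closure of $E$. Then $J$ extends to an
invertible ideal $\cJ$. By Lemma~\ref{lem:elim} and \ref{ss:basic}(ii) we
may assume that $h$ extends. Put $\cF=\ov h_*(\cJ\otimes\cO_{\ov E})$. Since
$E$ is embedded in $\PP(I/I^2)$, it is also embedded as a closed subspace of
$\PP(\cF)|_Z$. After an admissible blow-up along the base ideal, this
embedding extends to $\ov E\to\PP(\cF)$, and $\cO(1)$ pulls back to
$\cJ\otimes\cO_{\ov E}$ twisted by a boundary divisor.

Let $\ov E_*$ be the schematic image of this map. By Lemma~\ref{lem:elim},
some admissible blow-up of $\ov E_*$ maps to $\ov E$. It is then also the
blow-up of $\ov E$ along the inverse image of the same ideal. Having
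performed this blow-up, we find that some positive power of
$\cJ\otimes\cO_{\ov E}$, twisted by a Cartier divisor supported in
$\partial E$, is $\ov h$-ample. This property survives further admissible
blow-ups.

Now arrange that the boundary of $V$ is defined by an invertible ideal
$\mathfrak d$. Take $s$ such that $\mathfrak d^s$ kills the
$\mathfrak d$-power torsion of $\cO_V/\cJ$, and blow up $\cJ+\mathfrak d^s$.
Locally let $\cJ=(e)$, $\mathfrak d=(d)$ and $e'=e/d^s$. Then
$\cO_V[e']/(e')$ is the quotient of $\cO_V/\cJ$ by that torsion. So the
closure of $E$ is now defined by the invertible ideal
$\cJ(\cJ+\mathfrak d^s)^{-1}$, and $L$ differs from $\cJ\otimes\cO_{\ov E}$
by a boundary divisor. Finally, $h$ is proper, so the Cartier divisor
$B=\ov h^{\,*}\partial Z$ has support $\partial E$. Adding a multiple of $B$
makes $D$ effective. This proves the claim.

\step{Step 2: lifting functions with poles.}
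The spaces $\ov E_k=k\ov E$ all have the same underlying topological space.
Put $\cB_k=\ov h_*(\cO_{\ov E_k}(*))$, a sheaf of rings on $\ov Z$. Call a
local section of $\cB_k$ \emph{good} if, near each point of $Z$ in its
domain, it comes from a function on $X$. Let $\cA_k\subset\cB_k$ be the
sheaf of good sections. By \ref{ss:poles}, applied to
$\ov h_*\cO_{\ov E}/\cO_{\ov Z}$, we have $\cA_1=\cO_{\ov Z}(*)$. We claim
that for $k\ge1$ there is an exact sequence
\begin{equation}\label{eq:good}
0\to\cG_k(*)\to\cA_{k+1}\to\cA_k\to0
\end{equation}
with $\cG_k$ a coherent subsheaf of $\ov h_*L^k$.

We first express goodness by means of the presentation. Let $P\subset Y$ be
the inverse image of $V(I^{k+1})$. Choose $\ov P$ with boundary the support
of a Cartier divisor $\Delta$, and such that $f$ extends to
$\ov f\colon\ov P_{\mathrm{red}}\to\ov Z$. Compactify $F=E_{k+1}\times_XY$
so that both projections extend, to $\ov F\to\ov E_{k+1}$ and
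$\pi\colon\ov F\to\ov P$. Since $F\to P$ is proper,
$\pi^{-1}\partial P=\partial F$. Let $\cC$ be the cokernel of
$\cO_{\ov P}\to\pi_*\cO_{\ov F}$. Pulling back to $\ov F$ gives an additive
map
\[
\delta\colon\cB_{k+1}\to\ov f_*(\cC(*)).
\]
By smooth base change, $\cC|_P$ is the pullback of the cokernel of
$\cO_X\to g_*\cO_{E_{k+1}}$. So faithful flatness and \ref{ss:poles} give
$\ker\delta=\cA_{k+1}$.

Let $\cC_0\subset\cC$ be the subsheaf annihilated by the nilradical of
$\cO_{\ov P}$, and put $\cM=\ov f_*(\cC_0(*))$. This is an
$\cO_{\ov Z}(*)$-module. It is an increasing union of coherent
$\cO_{\ov Z}$-modules $\cM_j$, where $\cM_j$ is obtained by applying
$\ov f_*$ to the image of $\cC_0(j\Delta)\to\cC_0(*)$. The kernel of
$\cB_{k+1}\to\cB_k$ is $(\ov h_*L^k)(*)$, and $\delta$ maps this kernel
$\cO_{\ov Z}(*)$-linearly into $\cM$. Indeed, by \ref{ss:poles} this can be
checked over $Z$, where $\delta$ is $\cO_X$-linear and $I$ annihilates
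$h_*L^k$. Hence the kernel $\cG_k$ of $\delta$ on $\ov h_*L^k$ is coherent,
and \eqref{eq:good} is left exact.

For surjectivity, let $a$ be a good section of $\cB_k$ near a point
$z\in\ov Z$. The obstruction to lifting it to $\cB_{k+1}$ is a section of
$(R^1\ov h_*L^k)(*)$. It vanishes on $Z$, because $a$ is good, and so it is
zero. Let $b$ be a lift near~$z$. Locally on $Z$, the section $b$ is the sum
of a good section and a section of $h_*L^k$. It follows from \ref{ss:poles},
applied to $\cC/\cC_0$, that $\delta(b)$ lies in $\cM$. Near $z$ choose $j$
such that $\cM_j$ contains $\delta(b)$ and $\delta(\ov h_*L^k)$. The class
of $\delta(b)$ in the coherent sheaf $\cM_j/\delta(\ov h_*L^k)$ vanishes
on~$Z$. If $u$ is a local equation of $\partial Z$, we therefore have
$u^s\delta(b)=\delta(\psi)$ for some $s$ and some germ $\psi$ of
$\ov h_*L^k$. Then $b-u^{-s}\psi$ is a good lift of $a$. This proves
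\eqref{eq:good}.

\step{Step 3: removing the poles.}
Choose $\mu_0$ so large that $n=m\mu_0\ge n_0$ and
\begin{equation}\label{eq:van}
R^1\ov h_*\bigl(L^j\otimes(L^m(D))^{\mu}\bigr)=0
\qquad(0\le j<m,\ \mu\ge\mu_0).
\end{equation}
By the projection formula, \eqref{eq:van} still holds when $L$ is replaced
by $L(sB)$, for any~$s$. Thus $n$ will not have to be increased when we
twist by multiples of~$B$.

By \eqref{eq:good}, we can cover $\ov Z$ by finitely many charts on which
the coordinates $t_i$ have lifts $\wt t_i\in\cA_n$. Shrinking the charts, we
may assume that the lifts are defined near their closures. The twists below
change $\ov E_n$ by finite homeomorphisms which are isomorphisms over $E_n$.
They therefore change neither $\cB_n$ nor~$\cA_n$.

Choose $s_0$ with $s_0B-D$ effective. Twist $\ov E$ by $D$, and then by
$s_0B-D$. The conormal bundle becomes $L(s_0B)$. The first exceptional
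divisor pulls back to an effective Cartier divisor $G$ on $V$ with
$G|_{\ov E}=D$.

Locally on $\ov E$, let $e$ be an equation of $\ov E$, and let $d$ lift an
equation of~$B$. Since $\wt t_i$ is holomorphic modulo $e$, we can write
$\wt t_i=v+ev'/d^l$ with $v,v'$ holomorphic on $\ov E_n$. By compactness the
exponents $l$ are bounded. Twisting by $sB$ substitutes $e=d^se'$. So for
large $s$ this twist makes all the $\wt t_i$ holomorphic on $\ov E_n$. We
perform it, and again write $G$ for the pullback of~$G$.

Finally twist the divisor $\ov E_m$ by $G|_{\ov E_m}$. Let $A\cong\ov E_m$
be its strict transform in the new $V$, and put $W=\mu_0A$. Then $W$ is the
closure of $E_n$. It maps to the previous $\ov E_n$, so the $\wt t_i$ are
holomorphic on it. By \ref{ss:twist}, the sheaf $\cO_A(-\mu A)$ has a
filtration whose quotients are, up to line bundles from $\ov Z$, the sheaves
$L^j\otimes(L^m(D))^\mu$ with $0\le j<m$. For $\mu\ge1$, the sheaf
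$\cO_W(-\mu W)$ has a filtration with quotients $\cO_A(-\mu'A)$, where
$\mu'\ge\mu_0$. Hence
\begin{equation}\label{eq:van2}
R^1\ov h_*\cO_W(-\mu W)=0\qquad(\mu\ge1).
\end{equation}
Moreover, the restriction of $\cO_W(-W)$ to $\ov E$ is $\ov h$-ample.

\step{Step 4: compactifying $V(I^n)$.}
Let $\cR\subset\ov h_*\cO_W$ be the sheaf of good sections whose restriction
to $\ov E$ lies in $\cO_{\ov Z}$. Over one of our charts $\Omega$, the
$\wt t_i$ define a proper holomorphic map $W|_\Omega\to\Omega$ extending
$\ov h$. It makes $\ov h_*\cO_W$ a coherent $\cO_\Omega$-algebra, with
$(\ov h_*\cO_W)(*)=\cB_n$.

Holomorphic functions of the $\wt t_i$ are good. So $\cA_n$ is an
$\cO_\Omega(*)$-submodule of $\cB_n$, and it is locally finitely generated
by \eqref{eq:good}. Its intersection with $\ov h_*\cO_W$ is therefore
locally the saturation of a coherent subsheaf along $\partial Z$, and is
coherent. The remaining condition defining $\cR$ is the vanishing of an
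$\cO_\Omega$-linear map to $\ov h_*\cO_{\ov E}/\cO_\Omega$. Thus
$\cR|_\Omega$ is a coherent $\cO_\Omega$-algebra, and it maps onto
$\cO_\Omega$ with nilpotent kernel.

It follows that $W_0=(\ov Z,\cR)$ is a compact complex space, and that
$W\to W_0$ is a proper holomorphic surjection. Over $Z$ the sheaf $\cR$ is
the image of $\cO_X$ in $g_*\cO_{E_n}$, which is $\cO_X/I^n$ by
\eqref{eq:serre}.

\step{Step 5: blowing down.}
Relative ampleness depends only on the reduction, so $\cO_W(-W)$ is ample
over $W_0$. By \eqref{eq:van2}, Fujiki's theorem gives a blow-down
$\ov g\colon V\to\ov X$ along $W\to W_0$, and $\ov X$ is compact. Since
$\ov h^{\,-1}Z=E$, the open set $X'$ is a union of fibres of $\ov g$, and
these are exactly the fibres of $g$. So $\ov g(X')$ is the complement of the
analytic set $\ov g(\partial X')$, and it is homeomorphic to $X$. Its
structure sheaf consists of the sections of $g_*\cO_{X'}$ whose restriction
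to $E_n$ comes from $\cO_X$. By \eqref{eq:serre} this sheaf is
$\cO_X+g_*J^n=\cO_X$. Thus $\ov X$ is a compactification of $X$ for which
$g$ is meromorphic.

The composite $Y\times_XX'\to X'\to X$ is now meromorphic. Since
$Y\times_XX'$ maps onto the reduced space $Y$, the map $f$ is meromorphic by
Lemma~\ref{lem:descent}.
\end{proof}

\begin{athm}\label{thm:main}
Let $Y$ be a compactified space, and let $f\colon Y\to X$ be a flat
holomorphic surjection onto a reduced complex space. The following are
equivalent.
\begin{enumerate}
\item[(i)] The subspace $R=Y\times_XY$ of $Y\times Y$ is meromorphic.
\item[(ii)] The space $X$ has a compactification for which $f$ is
meromorphic.
\end{enumerate}
The compactification in \textup{(ii)} is unique up to equivalence.
\end{athm}

\begin{proof}
That (ii) implies (i) is part of \ref{ss:basic}(i), and uniqueness follows
from Lemma~\ref{lem:descent}. Assume~(i).

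Suppose first that $f$ is smooth. We use induction on $\dim X$. If
$\dim X=0$, then $X$ is finite. In general, take the tower given by
Proposition~\ref{prop:chow}. Its centres have presentations and are of
smaller dimension, so they have compatible compactifications. Now apply
Proposition~\ref{prop:down} to each blow-up, starting from the top.

We reduce the general case to this one. The Douady space of length $d$
subspaces of $\ov Y$ is proper over the symmetric power, hence compact. The
subspaces contained in $Y$ form a Zariski open subset of it. Let $H_d$ be
the closed subspace of this subset defined by the condition
$\xi\times\xi\subset R$. It is meromorphic, since the condition
$\xi\times\xi\subset\ov R$ extends it. By finite flat descent, $H_d$
parametrizes the length $d$ subspaces of the fibres of $f$, so it maps
to~$X$, and $H_1=Y$. In the same way each $H_d\times_XH_e$, defined by
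$\xi\times\xi'\subset R$, is meromorphic.

Let $H_d^0$ be the locus where $H_d\to X$ is smooth. It is the image, under
a flat meromorphic projection, of the smooth locus of $H_d\times_XY\to Y$.
So it is Zariski open. Every fibre of $f$ has a Cohen--Macaulay point, and a
system of parameters there cuts out a regularly embedded finite subspace
$\xi$ of the fibre. Since $f$ is flat and $H^1$ of the normal bundle of
$\xi$ vanishes, $\xi$ lies in some $H_d^0$. Hence the images of the spaces
$H_d^0\times_XY$ cover~$Y$. These images are Zariski open, so finitely many
of them suffice.

The disjoint union $H$ of the corresponding $H_d^0$ is a presentation of
$X$, and we obtain a compatible compactification. The map $H\times_XY\to X$
is then meromorphic, and $H\times_XY\to Y$ is flat and surjective. So $f$ is
meromorphic by Lemma~\ref{lem:descent}.
\end{proof}

\section{Applications}\label{sec:appl}

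We begin with the analytic form of Nagata's theorem. A \emph{meromorphic
atlas} on a reduced complex space $X$ is a finite open cover by compactified
spaces $U_i$ such that each $U_i\cap U_j$ is Zariski open in $U_i$ and the
transition maps are meromorphic. A holomorphic map $\varphi$ between spaces
with atlases $\{U_i\}$ and $\{V_j\}$ is a \emph{morphism} if each
$U_i\cap\varphi^{-1}V_j$ is Zariski open in $U_i$ and maps meromorphically
to $V_j$. For irreducible charts this is the category of \cite[\S2]{PS}.

\begin{athm}\label{thm:charts}
A reduced complex space with a meromorphic atlas has a compactification,
unique up to equivalence, for which the charts are Zariski open and carry
their given compactifications up to equivalence. Every morphism
$\varphi\colon X\to S$ of such spaces factors as a Zariski open immersion
followed by a proper morphism.
\end{athm}

\begin{proof}
Take $Y=\coprod U_i$. Then $Y\times_XY$ is the disjoint union of the graphs
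of the transition maps. It is reduced and constructible, and it is closed
because $X$ is Hausdorff. So it is meromorphic, and
Theorem~\ref{thm:main} gives the first assertion.

The map $\coprod_{i,j}(U_i\cap\varphi^{-1}V_j)\to X$ is flat, surjective and
meromorphic. So $\varphi$ is meromorphic by Lemma~\ref{lem:descent}. Extend
it to $\ov\varphi\colon\ov X\to\ov S$. The required factorization is
$X\subset\ov\varphi^{\,-1}S\to S$.
\end{proof}

For manifolds the criterion of Theorem~\ref{thm:main} becomes set-theoretic.

\begin{athm}\label{thm:open}
Let $Y$ be a compactified manifold, and let $f\colon Y\to X$ be an open
holomorphic surjection onto a complex manifold. Suppose that the closure of
$\{(y,y') : f(y)=f(y')\}$ in $\ov Y\times\ov Y$ is analytic. Then $X$ is the
complement of a simple normal crossings divisor in a compact complex
manifold, and $f$ is meromorphic.
\end{athm}

\begin{proof}
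An open holomorphic map of manifolds is flat. So $R=Y\times_XY$ is the
inverse image of the diagonal under a flat map, and it is a local complete
intersection. Both projections of $R$ are open, and $f$ is a submersion on a
dense open set. Hence $R$ is generically smooth, and therefore reduced. Thus
$R$ is meromorphic. Apply Theorem~\ref{thm:main}, and resolve the boundary.
\end{proof}

\begin{athm}\label{thm:group}
Let $G$ be a complex Lie group with a compactification, for example an
algebraic group or a complex torus. Suppose that $G$ acts freely and
properly on a compactified manifold $Y$, and that $G\times Y\to Y$ is
meromorphic. Then $Y/G$ is Zariski open in a compact complex manifold, and
$Y\to Y/G$ is meromorphic.
\end{athm}

\begin{proof}
The quotient is a complex manifold and $Y\to Y/G$ is a submersion. The
equivalence relation is the image of the meromorphic map
$G\times Y\to Y\times Y$, so its closure is analytic. Apply
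Theorem~\ref{thm:open}.
\end{proof}

\begin{arem}
In all these results $\ov X$ is a meromorphic image of $\ov Y$. So if
$\ov Y$ is Moishezon, or lies in Fujiki's class $\mathcal C$, the same holds
for $\ov X$. In particular, a Hausdorff space glued meromorphically from
finitely many Zariski open subsets of compact K\"ahler manifolds has a
compactification in $\mathcal C$. By \cite[\S1]{Fu3}, its cohomology carries
a mixed Hodge structure.
\end{arem}

\end{document}
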